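# Pejsachowicz's bifurcation theorem without the family index theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pejsachowicz proved that a $q$-parameter nonlinear elliptic boundary value problem has a bifurcation point whenever a certain integral of its principal symbols is not divisible by an explicit number $n(q)$. We give a short proof that uses no index theorem, no bifurcation index and no $J$-groups. The main step is a trace computation showing that quantization preserves the degree of a matrix function. One hypothesis of the original theorem turns out to be unnecessary.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$ be a bounded open set with smooth boundary $\Gamma$. For $\lambda\in\mathbb R^q$ and $u:\bar\Omega\to\mathbb R^m$, consider the system

$$
\mathcal F(\lambda,x,u,\dots,\partial^ku)=0\ \text{ in }\Omega,\qquad
\mathcal G^i(\lambda,x,u,\dots,\partial^{k_i}u)=0\ \text{ on }\Gamma\quad(1\le i\le r).\tag{1}
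$$

The maps $\mathcal F$ and $\mathcal G^i$ are smooth, take values in $\mathbb R^m$ and $\mathbb R$, and vanish for $u\equiv0$. The orders $k_i$ are arbitrary. A point $\lambda_*\in\mathbb R^q$ is a *bifurcation point* if there are smooth solutions $(\lambda_j,u_j)$ with $u_j\ne0$, $\lambda_j\to\lambda_*$ and $u_j\to0$ in $C^\infty(\bar\Omega)$.

Let $(L_\lambda,B_\lambda)$ be the linearization at $u=0$, and let $p_\lambda(x,\xi)$ be the principal symbol of $L_\lambda$, with $D=-i\partial$. We assume:

- **(H1)** Each $(L_\lambda,B_\lambda)$ is an elliptic problem: $L_\lambda$ is elliptic, properly elliptic at $\Gamma$, and the Shapiro–Lopatinskij condition holds.
- **(H2)** The coefficients extend smoothly to $\lambda\in S^q=\mathbb R^q\cup\{\infty\}$. The problem $(L_\infty,B_\infty)$ is elliptic and uniquely solvable for all smooth data.
- **(H3)** On a neighbourhood of $\Gamma$, the symbol $p_\lambda$ is independent of $\lambda$.

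Let $(x,\xi')$ lie in the unit cosphere bundle $S^*\Gamma$, and let $\nu$ be the inner conormal. Let $\mathcal M^+$ be the space of solutions of $p_\lambda(x,\xi'+\nu D_t)v=0$ that decay as $t\to+\infty$. By (H3) it is independent of $\lambda$. The Shapiro–Lopatinskij condition says that the principal symbol of $B_\lambda$, applied in the same way and evaluated at $t=0$, gives an isomorphism $b_\lambda:\mathcal M^+\to\mathbb C^r$. Put

$$
\sigma=p_\lambda p_\infty^{-1}\ \text{ on }S^q\times S^*\Omega,\qquad
\tau=b_\lambda b_\infty^{-1}\ \text{ on }S^q\times S^*\Gamma .
$$

Call a map into a group *compactly supported* if it equals $1$ outside a compact set. For a smooth compactly supported map $g:Z\to GL_N(\mathbb C)$ on an oriented manifold of dimension $2v-1$, the Bott–Fedosov degree is

$$
\deg g=c_v\int_Z\operatorname{tr}(g^{-1}dg)^{2v-1},\qquad c_v=-\frac{(v-1)!}{(2\pi i)^v(2v-1)!}.\tag{2}
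$$

We orient cotangent bundles by the top power of $\omega=\sum d\xi_j\wedge dx_j$, and spheres and sphere bundles as boundaries. The *multiplicity* is

$$\mu=\deg\sigma+\deg\tau .$$

This is the multiplicity of [P2]. There $\sigma$ is extended by $1$ and integrated over $S^q\times S^{2n-1}$, for a sphere enclosing $\bar\Omega\times\{0\}$. The substitution $(x,\xi)\mapsto(x,\xi/|\xi|)$ turns that integral into ours. The orientations in [P2] are fixed by requiring both terms to compute indices with the same sign, and ours do so by Lemma 4.

Finally, for $q=4s$ put

$$
m(2s)=2^{3+\operatorname{ord}_2s}\prod_{\substack{p\text{ odd prime}\\ (p-1)\mid 2s}}p^{1+\operatorname{ord}_ps},\qquad
n(q)=\begin{cases}m(2s),&s\text{ even},\\ 2m(2s),&s\text{ odd}.\end{cases}
$$

**Theorem.** *Assume (H1)–(H3) and $q=4s\ge4$. If $\mu$ is not divisible by $n(q)$, then (1) has a bifurcation point.*

### Previous work

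Pejsachowicz proved this in [P1] when the principal part of $B_\lambda$ is independent of $\lambda$. The main theorem of [P2] is the statement above with the additional hypothesis $p_\lambda p_\infty=p_\infty p_\lambda$. I know of no other proof.

That proof uses the bifurcation index built in [P1], the groups $J(S^{4s})$, two separate reductions to pseudodifferential families, the Atiyah–Singer family index theorem [AS], and Fedosov's Chern character formula. The two reductions are joined through auxiliary problems of order $2k$, which is where commutativity is needed. The later family index theorem for boundary problems [MSS] offers another route to the linear part, but it builds on [AS] and on Boutet de Monvel's calculus.

### What is new

We remove the commutativity hypothesis and replace this machinery by a direct computation of one number. A Lyapunov–Schmidt reduction over a large ball produces a matrix function $M$ on $S^{q-1}$, and we show that $\deg M=\mu$. There are three ideas.

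1. On $\mathbb R^n$, quantization preserves degree, by the commutation relations (Lemma 2).
2. The same follows on $\Gamma$, by reading two of the parameters as the normal coordinate and its dual (Lemma 3).
3. Exchanging $|\lambda|$ for $|\xi|$ turns these statements into the required index formula (Lemma 4).

The use of commutators with position and momentum in Lemma 2 is inspired by Elliott–Natsume–Nest [ENN] and by Fedosov's connections with scalar curvature [F]. The homotopy in Proposition 5 performs the Agranovich and Agranovich–Dynin reductions (see [AD, P1, P2]) at once. Section 6 uses the classical bifurcation argument of Ize and Alexander [I, Al], and the argument of Milnor–Kervaire and Atiyah–Hirzebruch [MK, AH] for Bernoulli denominators. No result of [P1] or [P2] is used.

## 2. Standard facts used

**Elliptic problems.**

**(E1)** Let $(L,B)$ be an elliptic problem. We allow $B^iu=\sum_jB^i_j(\partial_\nu^ju|_\Gamma)$, with $B^i_j$ a classical pseudodifferential operator of order $k_i-j$ and $k_i$ real. If the integer $\ell\ge k$ exceeds all normal orders $j$ that occur, then

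$$
(L,B):\ \mathcal X_\ell=H^\ell(\Omega)\longrightarrow\mathcal Y_\ell=H^{\ell-k}(\Omega)\oplus\bigoplus_iH^{\ell-k_i-1/2}(\Gamma)
$$

is Fredholm. Solutions with data in $\mathcal Y_{\ell'}$, $\ell'>\ell$, lie in $\mathcal X_{\ell'}$. See [H, §20.1] and [RS].

**(E2)** For $\ell$ sufficiently large, an $H^\ell$ solution of (1) at which the linearized problem is elliptic is smooth on $\bar\Omega$ [ADN].

**Semiclassical calculus** ([Z, Chs. 4, 14], [DS, Chs. 7, 9]). A *symbol* on a manifold $X$ will mean a smooth matrix function $a=c+a_0$ on $T^*X$. Here $c$ is constant, and $a_0$ is supported over a compact subset of $X$ and is homogeneous of degree $0$, possibly zero, for large $|\xi|$. Take a partition of unity $\varphi_j$ in charts and cutoffs $\psi_j$ equal to $1$ near $\operatorname{supp}\varphi_j$. Put

$$\operatorname{Op}_ha=c+\sum_j(\varphi_ja_0)(x,hD)\,\psi_j .$$

**(S1)** In operator norm on $L^2$, we have $\operatorname{Op}_ha=O(1)$ and $\operatorname{Op}_ha\operatorname{Op}_hb=\operatorname{Op}_h(ab)+O(h)$. Changing the charts or cutoffs, or omitting the cutoffs on $\mathbb R^n$, changes $\operatorname{Op}_ha$ by $O(h)$. The estimates are uniform on bounded sets of symbols.

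On $\mathbb R$ these estimates also hold when $a_0,b_0$ have compact support and take values in the bounded operators on a Hilbert space. The constants depend only on the supports and on bounds for finitely many derivatives. This is immediate from $a_0(x,hD)=\int\hat a_0(y,\eta)e^{iyx}e^{i\eta hD}\,dy\,d\eta$.

**(S2)** For fixed $h$, the operator $\operatorname{Op}_ha$ is a classical pseudodifferential operator of order $0$. Its principal symbol is the homogeneous function that equals $a$ for large $|\xi|$. If $a_0$ has compact support, then $\operatorname{Op}_ha_0$ has a smooth kernel.

**(S3)** For $a,b\in C_c^\infty(T^*\mathbb R^n)$, the trace norm of $a(x,hD)$ is $O(h^{-n})$, and

$$
\operatorname{Tr}\big(a(x,hD)\,b(x,hD)\big)=(2\pi h)^{-n}\Big(\int\operatorname{tr}(ab)\,dx\,d\xi+O(h)\Big).
$$

**Topology and arithmetic.** These facts are used only in Lemma 6.

**(T1)** If a real bundle $E$ over $S^{4s}$ has clutching map $M$, then $\langle\operatorname{ch}(E\otimes\mathbb C),[S^{4s}]\rangle=\pm\deg M$ by Chern–Weil theory. This number is an integer, by Bott's integrality theorem [Hu].

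**(T2)** The $\hat A$-genus of a closed spin $4s$-manifold is an integer, and it is even if $s$ is odd [AH].

**(T3)** If $\beta_{2s}$ is the Bernoulli number, then $\beta_{2s}/4s$ has denominator $m(2s)$ (von Staudt; see [Ad, §2]).

## 3. The degree of a Fredholm family

The form in (2) is closed, so the degree is homotopy invariant. It is additive under direct sums. It is also additive under products, because $gg'\oplus1$ is homotopic to $g\oplus g'$.

For a Hilbert space $H$, let $GL_c(H)$ be the group of invertible operators of the form $1+\text{compact}$. A continuous compactly supported map $g:Z\to GL_c(H)$ is uniformly approximated by maps $1+\Pi(g-1)\Pi$, with $\Pi$ an orthogonal projection of finite rank. It is therefore approximated by smooth matrix functions. Two close approximants are joined by a segment of invertible matrix functions, so they have the same degree.

This defines $\deg g$, with the same properties as before. If $g-1$ is smooth in trace norm, then (2) holds with the operator trace, by passage to the limit. Real operators are complexified when we take degrees.

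**Lemma 1.** *Let $A_\lambda:\mathcal X\to\mathcal Y$ be a continuous family of Fredholm operators of index $0$ between real or complex Hilbert spaces, over a compact contractible space. There are a finite-dimensional subspace $V\subset\mathcal Y$ and a continuous family $K_\lambda:\mathcal X\to V$ such that every $R_\lambda=A_\lambda+K_\lambda$ is invertible. One can choose $V$ inside any dense subspace.*

*Proof.* By compactness, choose $V$ in the dense subspace with $\operatorname{im}A_\lambda+V=\mathcal Y$ for all $\lambda$. Let $\Pi$ be the orthogonal projection onto $V^\perp$. The kernels of the surjections $\Pi A_\lambda:\mathcal X\to V^\perp$ form a vector bundle of rank $\dim V$, which is trivial. Let $\phi_\lambda:\mathcal X\to V$ be the orthogonal projection onto the kernel followed by a trivialization. Take $R_\lambda=\Pi A_\lambda+\phi_\lambda$. ∎

Now let $A$ be a continuous Fredholm family over $S^q$ with $A_\infty$ invertible. Choose a closed ball $\mathbb D\subset\mathbb R^q$ centred at $0$ whose interior contains all $\lambda$ at which $A_\lambda$ is not invertible. By Lemma 1 there is a continuous invertible family $R$ on $\mathbb D$ with $A-R$ compact. Define

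$$
\operatorname{Deg}A=\deg\big(AR^{-1}|_{\partial\mathbb D}\big).
$$

Two choices of $R$ differ by a map $\mathbb D\to GL_c(\mathcal Y)$, whose restriction to $\partial\mathbb D$ has degree $0$. Changing the radius is a homotopy. So $\operatorname{Deg}A$ is well defined.

It is additive under direct sums and unchanged by composition with fixed isomorphisms. Lemma 1 on $\mathbb D\times[0,1]$ shows that it is invariant under Fredholm homotopies that remain invertible at $\infty$.

## 4. Quantization preserves degree

Let $Z=\mathbb R^{2w-1}$, and let $\gamma:Z\times T^*X\to GL_N(\mathbb C)$ be smooth and compactly supported. By (S1), applied to $\gamma$ and $\gamma^{-1}$, the operators $\operatorname{Op}_h\gamma(z,\cdot)$ have uniformly bounded inverses for small $h$. They form a compactly supported map

$$\operatorname{Op}_h\gamma:Z\to GL_c(L^2(X;\mathbb C^N)).$$

Its degree is independent of small $h$, by continuity in $h$. It is also unaffected by the $O(h)$ changes in (S1).

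**Lemma 2.** *If $X$ is open in $\mathbb R^n$, then $\deg\operatorname{Op}_h\gamma=\deg\gamma$ for small $h$.*

*Proof.* Extending by $1$ and omitting the cutoffs, we may take $X=\mathbb R^n$ and $g=\gamma(z,x,hD)$. The kernel of $T=g-1$ is a Schwartz function, and so is that of $g^{-1}-1=-T+Tg^{-1}T$. Composition with $x_j$ or $\partial_j$ preserves this property. Hence all traces below exist and are graded cyclic.

We use operator-valued forms on $Z$, with constant anticommuting generators $dx_j,d\xi_j$ adjoined. Thus $\int_Z$ takes values in the exterior algebra on these generators. Put

$$
\alpha=\sum_j\Big(dx_j\,\partial_j+d\xi_j\,\frac{x_j}{ih}\Big).
$$

The commutation relations give

$$
\alpha^2=\frac ih\,\omega,\qquad d_Zg+[\alpha,g]=(d\gamma)(z,x,hD),\tag{3}
$$

where $d\gamma$ is the full differential on $Z\times T^*\mathbb R^n$.

For $0\le t\le1$ let $\delta=d_Z+t[\alpha,\cdot\,]$, with the graded commutator. Since $\alpha^2$ is scalar, $\delta^2=0$. Also $\delta\alpha=2t\alpha^2$, and $\int_Z\operatorname{Tr}\delta(\cdot)=0$ by Stokes' theorem and cyclicity.

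Set $\theta=g^{-1}\delta g$ and $\eta=g\theta g^{-1}$. Then, for $v\geq1$,

$$
\partial_t\theta=g^{-1}\alpha g-\alpha,\qquad \delta(\theta^{2v-1})=-\theta^{2v},\qquad\delta(\eta^{2v-1})=\eta^{2v}.
$$

One integration by parts gives

$$
\begin{aligned}
\frac1{2v+1}\,\frac d{dt}\int_Z\operatorname{Tr}\theta^{2v+1}
&=\int_Z\operatorname{Tr}\alpha\,(\eta^{2v}-\theta^{2v})
=\int_Z\operatorname{Tr}\alpha\,\delta(\eta^{2v-1}+\theta^{2v-1})\\
&=\int_Z\operatorname{Tr}(\delta\alpha)(\eta^{2v-1}+\theta^{2v-1})
=\frac{4it}h\,\omega\int_Z\operatorname{Tr}\theta^{2v-1}.
\end{aligned}
$$

Put $I_v(t)=c_v\int_Z\operatorname{Tr}\theta^{2v-1}$. Since $(2v+1)c_{v+1}=c_v/(4\pi i)$, we have shown

$$I_{v+1}'(t)=\frac{t\,\omega}{\pi h}\,I_v(t).$$

Because $\dim Z=2w-1$, we have $I_w(t)=\deg g$ for all $t$, and $I_v(0)=0$ for $v>w$. Integrating $n$ times gives

$$
I_{w+n}(1)=(2\pi h)^{-n}\,\deg g\ \frac{\omega^n}{n!}.\tag{4}
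$$

On the other hand, take $t=1$ and $j=2(w+n)-1$. By (3) and (S1),

$$
\theta^{j}=\Big(\operatorname{Op}_h\big((\gamma^{-1}d\gamma)^{j-1}\gamma^{-1}\big)+O(h)\Big)\operatorname{Op}_h(d\gamma).
$$

By (S3), it follows that

$$
I_{w+n}(1)=(2\pi h)^{-n}\big(\deg\gamma+O(h)\big)\frac{\omega^n}{n!}.
$$

Compare with (4) and let $h\to0$. ∎

**Lemma 3.** *The same conclusion holds for $X=\Gamma$, provided $\dim Z\ge3$.*

*Proof.* Write $Z=Z'\times T^*\mathbb R$ as oriented manifolds, with $Z'=\mathbb R^{2w-3}$. Regard $g_h=\operatorname{Op}^\Gamma_h\gamma$ as a family over $Z'$ of operator-valued symbols on $\mathbb R$, and quantize again:

$$
G_{h,\varepsilon}=\operatorname{Op}^{\mathbb R}_\varepsilon g_h:\ Z'\to GL_c\big(L^2(\mathbb R\times\Gamma;\mathbb C^N)\big).
$$

The symbols $g_h^{\pm1}$ equal $1$ outside a fixed compact set, and their derivatives are bounded in operator norm uniformly for small $h$. By (S1) there is an $h_0$ such that $G_{h,\varepsilon}$ is indeed invertible for all $0<h,\varepsilon\le h_0$. It is norm continuous in $\varepsilon$, so its degree does not depend on $\varepsilon$. We compute this degree twice.

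First fix $h$ and let $\varepsilon$ be very small. Join $g_h$ by a segment of invertible symbols to a matrix function $g'=1+\Pi(g_h-1)\Pi$. By (S1), the quantized segment is invertible for small $\varepsilon$. Lemma 2 on $\mathbb R$ gives

$$\deg G_{h,\varepsilon}=\deg\operatorname{Op}_\varepsilon g'=\deg g'=\deg g_h .$$

Next take $\varepsilon=h$. Then $G_{h,h}$ is the quantization, in product charts, of $\gamma$ viewed as a map on $Z'\times T^*(\mathbb R\times\Gamma)$. A tubular neighbourhood identifies $\mathbb R\times\Gamma$ with an open subset of $\mathbb R^n$. This preserves $\omega$ and, by (S1), changes the quantization by $O(h)$. Lemma 2 gives $\deg G_{h,h}=\deg\gamma$ for small $h$.

Hence $\deg g_h=\deg\gamma$. ∎

## 5. The degree of the linearization

Let $X$ be $\Omega$ or $\Gamma$. Let $a:S^q\times S^*X\to GL_N(\mathbb C)$ be smooth and compactly supported, with $a_\infty=1$. Extend $a$ homogeneously of degree $0$ in $\xi$. Choose a smooth function $\zeta$ that vanishes near $0$ and equals $1$ near infinity, and put

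$$
P^a_\lambda=1+\operatorname{Op}_1\big(\zeta(|\xi|)(a_\lambda-1)\big).
$$

This operator is elliptic with principal symbol $a_\lambda$, and the kernel of $P^a_\lambda-1$ is compactly supported in $X\times X$. So $P^a$ is a continuous Fredholm family on each $H^j(X)$, $j\ge0$, and $P^a_\infty=1$. (If $X=\Gamma$ and $n=1$, then $S^*X$ is empty; we set $P^a=1$ and $\deg a=0$.)

**Lemma 4.** $\operatorname{Deg}P^a=\deg a$.

*Proof.* Fix a ball $U\subset\mathbb R^q$ of radius $1/8$ whose centre has norm $1/4$. There is a smooth self-map of $S^q$, homotopic to the identity relative to $\infty$, that sends the complement of $U$ to $\infty$. Composing with it changes neither side. We may therefore assume that $a_\lambda=1$ and $P^a_\lambda=1$ for $\lambda\notin U$. Take $\mathbb D$ to be the unit ball.

Choose a smooth nondecreasing function $\chi$ with $\chi(t)=t$ for $t\le1/2$ and $\chi(t)=1$ for $t\ge1$. For $\lambda\in\mathbb D$ put

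$$
\tilde a(\lambda,x,\xi)=a\big(\chi(|\xi|)\lambda,\,x,\,\xi\big).
$$

This equals $1$ near $\xi=0$, so it is a symbol that is invertible on all of $T^*X$. By (S1), $R_\lambda=\operatorname{Op}_h\tilde a_\lambda$ is invertible on $L^2$ for small $h$. By elliptic regularity it is invertible on $H^j$ too. Since $\tilde a=a$ for $|\xi|\ge1$, the difference $P^a_\lambda-R_\lambda$ is compact.

On $\partial\mathbb D$ we have $P^a=1$, and $\tilde a$ restricts to

$$
\gamma(z,x,\xi)=a\big(|\xi|z,\,x,\,\xi/|\xi|\big),\qquad z\in S^{q-1}.
$$

This map is compactly supported. It equals $1$ for $z$ near the direction opposite to $U$, so we may regard $z$ as ranging over $\mathbb R^{q-1}$. The degree of $\operatorname{Op}_h\gamma$ is the same on $H^j$ as on $L^2$, because (2) involves only traces of smooth compactly supported kernels. Since $q-1\ge3$, Lemmas 2 and 3 give

$$
\operatorname{Deg}P^a=-\deg\operatorname{Op}_h\gamma=-\deg\gamma .
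$$

Finally, $(z,x,\xi)\mapsto(|\xi|z,x,\xi/|\xi|)$ is a diffeomorphism

$$S^{q-1}\times(T^*X\setminus0)\longrightarrow(\mathbb R^q\setminus0)\times S^*X.$$

It moves the radial variable past $q-1$ others, so it reverses orientation. Hence $\deg\gamma=-\deg a$. ∎

Fix a large integer $\ell$, and let $A_\lambda=(L_\lambda,B_\lambda):\mathcal X_\ell\to\mathcal Y_\ell$. By (H1), (H2) and (E1), this is a Fredholm family over $S^q$ and $A_\infty$ is invertible.

**Proposition 5.** $\operatorname{Deg}A=\mu$.

*Proof.* Complexify. Compose each $B^i_\lambda$ with the fixed isomorphism $(1+\Delta_\Gamma)^{(\ell-k_i-1/2)/2}$, where $\Delta_\Gamma\ge0$ is the Laplacian. The boundary operators now have a common order and take values in $L^2(\Gamma)$. Neither $\operatorname{Deg}A$ nor $b_\lambda$ on $S^*\Gamma$ has changed. Consider

$$
A^t_\lambda=(1-t)A_\lambda+t\,(P^\sigma_\lambda\oplus P^\tau_\lambda)A_\infty,\qquad0\le t\le1 .
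$$

The operators $(P^\sigma_\lambda-1)L_\infty$ and $L_\lambda-L_\infty$ have the same principal symbol, which by (H3) is supported over a compact subset of $\Omega$. Their difference maps $H^\ell(\Omega)$ to $H^{\ell-k+1}(\Omega)$. So the interior component of $A^t_\lambda$ is $L_\lambda$ plus a compact operator.

The boundary component induces on $\mathcal M^+$ the isomorphism

$$(1-t)b_\lambda+t\,\tau_\lambda b_\infty=b_\lambda.$$

By (E1), every $A^t_\lambda$ is Fredholm. Also $A^t_\infty=A_\infty$. Homotopy invariance and Lemma 4 give

$$
\operatorname{Deg}A=\operatorname{Deg}P^\sigma+\operatorname{Deg}P^\tau=\deg\sigma+\deg\tau .\qquad∎
$$

## 6. Bifurcation

The next lemma is classical [MK, AH]. We include its short proof.

**Lemma 6.** *Let $q=4s$, and let $M:\partial\mathbb D\to GL_N(\mathbb R)$ be continuous. Suppose that $(\lambda,y)\mapsto M_\lambda y$ extends from $\partial\mathbb D\times S^{N-1}$ to a continuous map $f:\mathbb D\times S^{N-1}\to\mathbb R^N\setminus0$. Then $n(q)$ divides $\deg M$.*

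*Proof.* After a homotopy we may assume that $M$ is smooth. Form a bundle $E$ over $S^q=\mathbb D\cup\mathbb D'$ by gluing $(\lambda,y)\in\partial\mathbb D\times\mathbb R^N$ to $(\lambda,M_\lambda y)\in\partial\mathbb D'\times\mathbb R^N$.

Extend $f$ to be positively homogeneous of degree $1$ in $y$. Together with the projection $\mathbb D'\times\mathbb R^N\to\mathbb R^N$, it defines a proper map $E\to\mathbb R^N$. Approximate this map uniformly by a smooth one, unchanged over a small disc in $\mathbb D'$. Let $W$ be the preimage of a regular value.

Then $W$ is a closed $q$-manifold with trivial normal bundle in $E$. Since $TS^q$ is stably trivial, $TW$ is stably isomorphic to $\pi^*E$, where $\pi:W\to S^q$ is the projection. As $q\ge4$, we have $w_1(E)=w_2(E)=0$, so $W$ is spin. Over the small disc $\pi$ is a diffeomorphism, so its mapping degree is $\pm1$.

Products of classes of positive degree vanish on a sphere, so $\hat A(E)=1+\log\hat A(E)$. The expansion

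$$\log\frac{x/2}{\sinh(x/2)}=-\sum_{j\ge1}\frac{\beta_{2j}}{2j}\,\frac{x^{2j}}{(2j)!}$$

then gives $\hat A(E)=1-\frac{\beta_{2s}}{4s}\operatorname{ch}_{2s}(E\otimes\mathbb C)$. By (T1),

$$
\hat A(W)=\pm\frac{\beta_{2s}}{4s}\deg M,\qquad \deg M\in\mathbb Z .
$$

By (T3), the reduced fraction $\beta_{2s}/4s$ has the even denominator $m(2s)$, and hence an odd numerator. The claim follows from (T2). ∎

**Proof of the Theorem.** For large $\ell$, problem (1) defines a smooth map $F:\mathbb R^q\times\mathcal X_\ell\to\mathcal Y_\ell$ of real spaces, with $F_\lambda(0)=0$ and $F_\lambda'(0)=A_\lambda$. Choose $\mathbb D$ as in Section 3. Choose $V\neq0$ and $R=A+K$ by Lemma 1, with $V$ consisting of smooth data.

*Reduction.* By the inverse function theorem, uniformly in $\lambda\in\mathbb D$, the equation

$$
F_\lambda(u)+K_\lambda u=y\tag{5}
$$

has a unique small solution $u(\lambda,y)$ for small $y\in V$. It is continuous in $(\lambda,y)$ and equals $R_\lambda^{-1}y+o(|y|)$. Put

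$$
f(\lambda,y)=F_\lambda(u(\lambda,y))=y-K_\lambda u(\lambda,y)\in V .
$$

Then $f(\lambda,y)=M_\lambda y+o(|y|)$ uniformly, where $M_\lambda=A_\lambda R_\lambda^{-1}|_V$.

With respect to $V\oplus V^\perp$, the operator $AR^{-1}=1-KR^{-1}$ is triangular with diagonal blocks $M$ and $1$. So $M$ is invertible on $\partial\mathbb D$, and Proposition 5 gives

$$\deg M|_{\partial\mathbb D}=\operatorname{Deg}A=\mu .$$

*Existence of solutions.* Let $\varepsilon>0$ be small. For $\lambda\in\partial\mathbb D$ and $|y|=1$, the segment from $M_\lambda y$ to $f(\lambda,\varepsilon y)/\varepsilon$ avoids $0$. Suppose $f$ had no zero on $\mathbb D\times\{|y|=\varepsilon\}$. Inserting these segments in a collar of $\partial\mathbb D$ would give the extension required in Lemma 6. Then $n(q)$ would divide $\mu$, contrary to assumption.

So $f$ has zeros $(\lambda_j,y_j)$ with $0\ne y_j\to0$. After passing to a subsequence, $\lambda_j\to\lambda_*\in\mathbb D$. The functions $u_j=u(\lambda_j,y_j)$ solve (1), are nonzero by (5), and tend to $0$ in $\mathcal X_\ell$.

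*Smoothness.* Ellipticity is an open condition, so $u_j$ is smooth for large $j$ by (E2). Fix $\ell'>\ell$. Since $V$ consists of smooth data, (E1) shows that $R_\lambda:\mathcal X_{\ell'}\to\mathcal Y_{\ell'}$ is also invertible. For large $j$, the inverse function theorem in these spaces gives solutions of (5) at $(\lambda_j,y_j)$ that tend to $0$ in $\mathcal X_{\ell'}$. By uniqueness in $\mathcal X_\ell$, they are the $u_j$.

Hence $u_j\to0$ in $C^\infty(\bar\Omega)$, and $\lambda_*$ is a bifurcation point. ∎
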